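# Non-Singlet Spectrum of the O(N) Model in AdS from Two-Variable Wilson Polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the anomalous dimensions induced on all double-twist operators by a crossed-channel partial wave of any spin, in any dimension $d\ge2$, are the values of a two-variable Wilson polynomial. For scalar exchange we reduce this polynomial to $n+1$ products of ordinary Wilson polynomials. The resulting closed formula holds down to spin zero and is completely monotonic in spin. For the large $N$ O($N$) model in AdS$_{d+1}$ with $2\le d\le4$, this proves that every non-singlet Regge trajectory is negative, increasing and concave for $J\geq1$, at every coupling without a Landau pole. We also settle the spin-zero sector. In AdS$_3$ we find the large twist limit, and we obtain all non-singlet double-twist anomalous dimensions of the ordinary transition at order $1/N$ as explicit rational numbers.

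## 1 Introduction

The O($N$) model in AdS can be studied at finite coupling in the $1/N$ expansion. Its singlet spectrum was found in [3]. Dujava and Vaško [1, 2] computed the non-singlet anomalous dimensions $\gamma_{n,J}$ from the 6j-symbols of [4]. They left several questions open:

- Their formulas apply only in $d=2$ and $d=4$, and they ask whether there is a master formula for other dimensions.
- Their method fails at $J=0$, where they conjecture that only a contact diagram is missing.
- They evaluate the sum over exchanged operators numerically. The shape of the trajectories at finite spin and at large $n$ is read from plots, and the critical non-singlet spectrum is not determined.

Two other works are closest to this one. Sleight and Taronna [5] related leading-twist crossing kernels in general $d$ to Wilson polynomials (see also [6], and [8] for $d=1$). For scalar exchange and $n>0$ they obtained a combination of $2n+1$ Wilson functions, whose coefficients come from projecting out the lower twists. Carmi, Ciccone and Sukholuski [7] solved $\phi^4$ theory in AdS$_3$ at one loop. They showed that its anomalous dimensions are completely monotonic in spin, and asked whether this follows from unitarity more generally.

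Here the projection is solved in closed form for all twists and all exchanged spins (Theorem 3.3). For scalar exchange we find a representation with product coefficients in which every term has the same sign (Theorems 3.5 and 3.6). This gives complete monotonicity for each exchanged scalar separately (Theorem 3.8), hence beyond AdS$_3$ and at finite coupling. These results answer the questions above.

Several tools are borrowed. Conformal blocks were related to Jack polynomials in [10] and to the $BC_2$ hypergeometric system in [11]. Interpolation polynomials and their binomial formulas are due to Okounkov and Olshanski [13]. Multivariable Wilson polynomials were studied by van Diejen [15], and Zhang obtained them as spherical transforms [16]. Our product formula is a Wilson analogue of an expansion of Burchnall and Chaundy [17].

**Outline of the Paper.** Section 2 recalls the model. Section 3 contains the model-independent results, and Section 4 applies them at finite coupling. Section 5 treats the critical point and large twist, and Section 6 summarizes.

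## 2 Review of the O($N$) Model in AdS

**Conventions.** We take $d\ge2$ and $\Delta_\phi\ge d/2$, and abbreviate
$$p=\Delta_\phi,\qquad \theta=\tfrac d2-1,\qquad a=\tfrac d4,\qquad b=p-a .$$
A sign $\pm$ inside a Gamma function or Pochhammer symbol means the product over both signs. Proofs assume $\theta>0$, and $d=2$ follows by continuity.

With $\Sigma=\sum_ja_j$, the Wilson weight and polynomials are
$$w(t;a_1,\dots,a_4)=\frac{\prod_j\Gamma(a_j\pm it)}{\Gamma(\pm2it)},\qquad
R_M(t;a_1,\dots,a_4)={}_4F_3\!\left[\begin{matrix}-M,\ M+\Sigma-1,\ a_1+it,\ a_1-it\\ a_1+a_2,\ a_1+a_3,\ a_1+a_4\end{matrix};1\right].$$
The polynomial $W_M=R_M\prod_{j>1}(a_1+a_j)_M$ is symmetric in the $a_j$. For positive parameters these polynomials are orthogonal with respect to $w$, and [18, §9.1]
$$\int_0^\infty\frac{dt}{2\pi}\,w=\frac{\prod_{i<j}\Gamma(a_i+a_j)}{\Gamma(\Sigma)} .\tag{2.1}$$
We also use Dougall's sum, valid for $\operatorname{Re}(1+g_0-g_1-g_2-g_3)>0$:
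$$\sum_{m\ge0}\frac{(g_0+2m)\Gamma(g_0+m)}{m!}\prod_{i=1}^3\frac{\Gamma(g_i+m)}{\Gamma(1+g_0-g_i+m)}
=\frac{\Gamma(1+g_0-g_1-g_2-g_3)\prod_{i=1}^3\Gamma(g_i)}{\prod_{1\le i<j\le3}\Gamma(1+g_0-g_i-g_j)} .\tag{2.2}$$

**The Non-Singlet Correlator.** The interaction is $\frac{\lambda}{2N}(\phi^i\phi^i)^2$, and we work in the unbroken phase. Symmetric traceless operators have even spin and antisymmetric ones have odd spin. Their dimensions are
$$\Delta_{n,J}=2\Delta_\phi+2n+J+\frac{\gamma_{n,J}}{N}+\dots$$

The two crossed channels differ by $(-1)^J$, so it suffices to keep the channel $(23)(14)$. Let $z_1,z_2$ be the usual cross-ratios and $y_i=z_i/(1-z_i)$. Our input is the correlator [1, (5.61)], [3],
$$\mathcal G=(y_1y_2)^p\left[1-\frac1N\int_0^\infty\frac{dt}{\pi}\,\frac{F(t)\,w(t;a,a,b,b)}{4\pi^d\,\Gamma(p)^2\Gamma(p-\theta)^2}\,\Psi_{\frac d2+2it,\,0}(1-z_1,1-z_2)\right].\tag{2.3}$$
Here $\Psi$ is the conformal partial wave, and $-F$ is the spectral function of the Hubbard–Stratonovich propagator [1, (5.62)]:
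$$F=\frac1{\lambda^{-1}+2\widetilde B},\qquad \widetilde B(t)=\sum_{m\ge0}\frac{2(b+m)\,r_m}{t^2+(b+m)^2},\tag{2.4}$$
$$r_m=\frac{\Gamma(\frac d2+m)\,\Gamma(p+m)\,\Gamma(p-\theta-\frac12+m)\,\Gamma(2b+m)}{4(4\pi)^{d/2}\,m!\,\Gamma(\frac d2)\,\Gamma(p+\frac12+m)\,\Gamma(p-\theta+m)\,\Gamma(2p-d+1+m)}>0 .$$
Since $r_m\sim m^{d-3}$, for $3\le d\le4$ we subtract the sum at $t=0$ and absorb the constant into $\lambda^{-1}$.

As in [1], $\gamma_{n,J}$ is read from the logarithmic term. The coefficient of $\frac1N\log(y_1y_2)$ in $\mathcal G$ is $\frac12\sum C^{\rm MFT}_{n,J}\gamma_{n,J}G_{n,J}$, where $(y_1y_2)^p=\sum C^{\rm MFT}_{n,J}G_{n,J}$ is the mean field block decomposition.

## 3 CFT Generalities: Crossing in Any Dimension

We first find a basis in which the Casimirs of both channels act simply, and use it to decompose a crossed partial wave. We then specialize to scalar exchange.

### Jack and Interpolation Polynomials

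For $\mu=(\mu_1,\mu_2)$ with $m=\mu_1-\mu_2\in\mathbb N_0$, the Jack function is
$$P_\mu(y)=\sum_{j=0}^m\binom mj_{\!\theta}\,y_1^{\mu_1-j}y_2^{\mu_2+j},\qquad \binom mj_{\!\theta}=\binom mj\frac{(\theta)_j(\theta)_{m-j}}{(\theta)_m}.$$
Let $e_1,e_2$ be the unit vectors. The Gegenbauer recurrence reads
$$(y_1+y_2)P_\mu=P_{\mu+e_1}+\psi_mP_{\mu+e_2},\qquad \psi_m=\frac{m(m+2\theta-1)}{(m+\theta)(m+\theta-1)},\quad\psi_0=0 .\tag{3.1}$$
We write $|\mu|=\mu_1+\mu_2$, $[c]_\mu=(c)_{\mu_1}(c-\theta)_{\mu_2}$ and
$$\omega_m=\psi_1\cdots\psi_m=\frac{m!\,(2\theta)_m}{(\theta)_m(\theta+1)_m}.$$

**Lemma 3.1** (Casimirs in the Jack Basis). Let $\epsilon(\mu)=\mu_1(\mu_1-1)+\mu_2(\mu_2-1-2\theta)$. The direct and crossed quadratic Casimirs act as
$$\mathcal D_sP_\mu=\epsilon(\mu)P_\mu+\mu_1^2P_{\mu+e_1}+(\mu_2-\theta)^2\psi_mP_{\mu+e_2},\tag{3.2}$$
$$\mathcal D_tP_\mu=\epsilon(-\mu_2,-\mu_1)P_\mu+\mu_2^2P_{\mu-e_2}+(\mu_1+\theta)^2\psi_mP_{\mu-e_1}.\tag{3.3}$$

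**Proof.** With $\vartheta_i=y_i\partial_{y_i}$, the Casimir of [10] is $\mathcal D_s=\mathcal D_0+\mathcal D_+$, where
$$\mathcal D_0=\sum_i\vartheta_i(\vartheta_i-1)+2\theta\,\frac{y_2\vartheta_1-y_1\vartheta_2}{y_1-y_2},\qquad
\mathcal D_+=\sum_iy_i\vartheta_i^2+2\theta\,\frac{y_1y_2}{y_1-y_2}(\vartheta_1-\vartheta_2).$$
The Gegenbauer equation is $\mathcal D_0P_\mu=\epsilon(\mu)P_\mu$. Direct commutation gives $[\mathcal D_0,y_1+y_2]=2\sum_iy_i\vartheta_i$ and $[\mathcal D_0,[\mathcal D_0,y_1+y_2]]=4\mathcal D_+$. So (3.2) follows from (3.1). Crossing is $y_i\to1/y_i$, which maps $P_\mu$ to $P_{(-\mu_2,-\mu_1)}$ and gives (3.3). □

For a partition $\kappa$, define the node $x(\kappa;\alpha)=(\alpha+\theta+\kappa_1,\ \alpha+\kappa_2)$. With $\varphi_k(x;\alpha)=\prod_{i=0}^{k-1}\big(x^2-(\alpha+i)^2\big)$, the $BC_2$ interpolation polynomials are [13, 14]
$$I_\mu(x;\alpha)=\varphi_{\mu_2}(x_1;\alpha)\sum_{j=0}^m\binom mj_{\!\theta}\,\varphi_{\mu_2+j}(x_2;\alpha)\,\varphi_{m-j}(x_1;\alpha+\theta+\mu_2+j).\tag{3.4}$$
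They are known to be symmetric in $X_1=x_1^2$ and $X_2=x_2^2$. Three further properties can be read from (3.4):

- The top-degree part of $I_\mu$ is $P_\mu(X)$.
- $I_\mu$ vanishes at $x(\kappa;\alpha)$ unless $\mu\subseteq\kappa$.
- At its own node $x=x(\mu;\alpha)$ only $j=0$ survives. The value, which is positive for $\alpha>0$, is

$$\iota_\mu=\frac{\Gamma(x_1+x_2)\,\Gamma(x_1-x_2-\theta+1)}{\Gamma(x_1+x_2+\theta)\,\Gamma(x_1-x_2+1)}\prod_{i=1,2}\frac{\Gamma(2x_i)\,\Gamma(x_i-\alpha+1)}{\Gamma(x_i+\alpha)} .\tag{3.5}$$

**Lemma 3.2** (Pieri Rule). With $\|x\|^2=X_1+X_2$,
$$\big(\|x\|^2-\|x(\mu;\alpha)\|^2\big)I_\mu=I_{\mu+e_1}+\psi_mI_{\mu+e_2}.\tag{3.6}$$

**Proof.** By (3.1), the difference of the two sides is a combination of $I_\kappa$ with $|\kappa|\le|\mu|$. It vanishes at all nodes with $|\kappa|\le|\mu|$, so it is zero by triangularity. □

### Contribution of a Crossed Partial Wave

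We normalize $\Psi_{\Delta',J'}$ as the shadow integral of $\langle\mathcal O_2\mathcal O_3\mathcal O'\rangle\langle\mathcal O_1\mathcal O_4\widetilde{\mathcal O}'\rangle$. Each tensor structure is the traceless $J'$-th power of the usual unit vector. For $J'=0$ this is the normalization in (2.3).

**Theorem 3.3** (Master Formula). The term $\frac1N(y_1y_2)^p\,\Psi_{\Delta',J'}(1-z_1,1-z_2)$ induces, for all $n,J\ge0$,
$$\gamma_{n,J}=-\frac{2\pi^{d/2}}{\Gamma(\frac d2)}\,\frac{(2\theta)_{J'}}{2^{J'}(\theta)_{J'}}\;\mathcal K_{n,J},\qquad
\mathcal K_{n,J}=\sum_{\mu\subseteq\kappa}\frac{I_\mu\big(x(\kappa;\alpha);\alpha\big)\,I_\mu(x';\frac12)}{\omega_m\,[p]_\mu^2\,[\theta+1]_\mu^2},\tag{3.7}$$
where
$$\kappa=(n+J,\,n),\qquad\alpha=p-\theta-\tfrac12,\qquad x'=\Big(\tfrac{\Delta'+J'-1}2,\ \tfrac{\Delta'-J'-d+1}2\Big).$$

**Proof.** *Direct channel.* Write $p+\mu=(p+\mu_1,p+\mu_2)$. The block $G_{n,J}$ is $P_{p+\kappa}$ plus terms $P_{p+\mu}$ with $\mu\supsetneq\kappa$ [10]. This form survives the change from $z$ to $y$, because that change is generated by $\sum_iy_i\vartheta_i$, which adds one box.

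Let $q_\mu$ be the coefficient of $G_{n,J}$ in the block expansion of $[p]_\mu^2P_{p+\mu}$. It vanishes unless $\mu\subseteq\kappa$. Applying (3.2) gives
$$\big(\epsilon(p+\kappa)-\epsilon(p+\mu)\big)q_\mu=q_{\mu+e_1}+\psi_mq_{\mu+e_2}.$$
This is (3.6) at $x=x(\kappa;\alpha)$. The bracket is positive for $\mu\subsetneq\kappa$, so the recursion fixes $q_\mu$ up to scale. Since $q_\varnothing=C^{\rm MFT}_{n,J}$,
$$q_\mu=C^{\rm MFT}_{n,J}\,I_\mu\big(x(\kappa;\alpha);\alpha\big).\tag{3.8}$$

*Crossed channel.* The double poles of its Mellin representation give $\Psi=L(y)\log(y_1y_2)+\widetilde L(y)$ near $y=0$, with $L$ and $\widetilde L$ symmetric and analytic. The function $L$ obeys the crossed quadratic and quartic Casimir equations. These form the $BC_2$ hypergeometric system [11], whose symmetric solution analytic at the origin is unique up to scale [12]. That solution is given by the binomial formula [13],
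$$L(y)=L(0)\sum_\mu\frac{I_\mu(x';\frac12)}{\omega_m[\theta+1]_\mu^2}\,P_\mu(y).\tag{3.9}$$

To verify (3.9), note that (3.3) and (3.6) give the quadratic equation. When $x'$ is a node, the series terminates. For irrational $\theta$ the spectrum of $\mathcal D_t$ on symmetric polynomials is simple, so the series is then a $BC_2$ Jacobi polynomial and also solves the quartic equation. Its coefficients are polynomial in $x'$ and rational in $\theta$, so it does so for all $x'$ and $\theta$.

*Normalization.* The logarithm arises when the integration point is at a distance $\varrho$ from points 1 and 2 with $|x_{12}|\ll\varrho\ll1$. There the shadow integrand is $\varrho^{-d}$ times the squared norm $(2\theta)_{J'}/(2^{J'}(\theta)_{J'})$ of the tensor structure. Hence $L(0)$ is this norm times $-\frac12\operatorname{vol}(\mathbb S^{d-1})$. Combining (3.8) and (3.9) gives (3.7). □

The weight in (2.3) decays like $e^{-2\pi t}$, so near $y=0$ we may expand under the integral. From now on $\mathcal K_{n,J}(t)$ denotes the kernel at $J'=0$ and $\Delta'=\frac d2+2it$. For **all** $n,J\ge0$ we obtain
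$$\gamma_{n,J}=\langle F\,\mathcal K_{n,J}\rangle,\qquad
\langle f\rangle\equiv\frac{1}{\pi^{d/2}\,\Gamma(\frac d2)\Gamma(p)^2\Gamma(p-\theta)^2}\int_0^\infty\frac{dt}{2\pi}\,w(t;a,a,b,b)\,f(t).\tag{3.10}$$
No Lorentzian inversion was used, so there is no restriction on spin.

### Product Formula for Scalars

Take generic positive parameters $(\alpha_1,\dots,\alpha_4)=(\alpha,\beta,\alpha_3,\alpha_4)$ with sum $\Sigma$. Put $C_j=\alpha+\alpha_j+\theta$, $C=C_2$ and $\hat\alpha=\frac12(\Sigma-1)$. Van Diejen's operator is
$$H=\sum_{i\ne j}\sum_\pm V(\pm x_i)\,\frac{(\theta\pm x_i)^2-X_j}{X_i-X_j}\,(T_i^{\pm1}-1),\qquad V(x)=\frac{\prod_{k=1}^4(x+\alpha_k)}{2x(2x+1)},$$
where $T_i$ shifts $x_i$ by one. It preserves symmetric polynomials in $X_1,X_2$, and its eigenfunctions are the two-variable Wilson polynomials [15]. The next lemma is the $q=1$ case of Okounkov's binomial formula [13].

**Lemma 3.4** (Difference Equation). Let $\nu$ be a partition and $\mathcal N_\mu=\omega_m[\theta+1]_\mu[C_2]_\mu[C_3]_\mu[C_4]_\mu$. Then
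$$\mathcal P(x)=\sum_{\mu\subseteq\nu}\frac{I_\mu(x;\alpha)\,I_\mu\big(x(\nu;\hat\alpha);\hat\alpha\big)}{\mathcal N_\mu}$$
satisfies $H\mathcal P=\hat\epsilon(\nu)\mathcal P$, with $\hat\epsilon(\nu)=\|x(\nu;\hat\alpha)\|^2-\|x(\varnothing;\hat\alpha)\|^2$.

**Proof.** On top-degree parts, $H$ acts as $\mathcal D_0+(\Sigma+2\theta)(\vartheta_1+\vartheta_2)$ in the variables $X$. So $(H-\hat\epsilon(\mu))I_\mu$ has degree below $|\mu|$. The operator $H$ connects each node only to neighbouring nodes. By the vanishing property, $(H-\hat\epsilon(\mu))I_\mu$ is therefore a combination of the $I_\kappa$ with $\kappa=\mu-e_i$.

Each coefficient is $\iota_\mu/\iota_\kappa$ times the coefficient of $T_i$ in $H$ at $x(\kappa;\alpha)$. With $m=\kappa_1-\kappa_2$, formula (3.5) gives for $i=1$ and $i=2$ respectively
$$\psi_{m+1}(\theta+1+\kappa_1)\prod_{j=2}^4(C_j+\kappa_1)=\frac{\mathcal N_{\kappa+e_1}}{\mathcal N_\kappa},\qquad
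(1+\kappa_2)\prod_{j=2}^4(C_j-\theta+\kappa_2)=\psi_m\frac{\mathcal N_{\kappa+e_2}}{\mathcal N_\kappa}.$$
The claim is now (3.6) with parameter $\hat\alpha$. □

In particular, (3.7) as a function of $x'$ is the two-variable Wilson polynomial with label $(n+J,n)$ and parameters $(\frac12,\frac12,\alpha,\alpha)$. Difference equations in $(n,J)$ for exchange diagrams appeared earlier in [9].

**Theorem 3.5** (Product Formula). With $\bar h=p+n+J$,
$$\begin{aligned}\mathcal K_{n,J}(t)=\sum_{k=0}^n\ &\binom nk\frac{(\theta)_k\,(n+2p-d+1)_k\,(\bar h-k)_{2k}\,(a\pm it)_k(b\pm it)_k}{k!\,(\theta+1)_k\,(p-\theta)_k^2\,(p)_k\,(p)_{2k}\,(p+k-1)_k}\\
&\times R_{n+J-k}(t;a+k,a,b+k,b)\;R_{n-k}(t;a+k,a-\theta,b+k,b-\theta).\end{aligned}\tag{3.11}$$

**Proof.** Both sides are polynomials in $\Delta'$, so it suffices to take $\Delta'=-2M$ with $M\in\mathbb N_0$. Then $x'$ is the node of $\nu=(M,M)$, up to signs and order. Thus $\mathcal K_{n,J}=\mathcal P(x(\kappa;\alpha))$ with $(\beta,\alpha_3,\alpha_4)=(\frac12,1-\alpha,\frac12)$.

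Set $A=-M$ and $B=M+\Sigma+\theta-1$, and define
$$F_k=(\beta\pm x_1)_k\,R_{M-k}(ix_1;\alpha+\theta+k,\beta+k,\alpha_3,\alpha_4),$$
$$G_k=(\alpha\pm x_2)_k\,R_{M-k}(ix_2;\alpha+k,\beta+\theta+k,\alpha_3,\alpha_4).$$
For generic positive parameters we will show that
$$\mathcal P=\sum_{k=0}^Mc_kF_kG_k,\qquad c_k=\frac{(\theta)_k(A)_k(B)_k(C-A)_k(C-B)_k}{k!\,(C-\theta)_k(C+k-1)_k(C)_{2k}\prod_{j=3,4}(C_j)_k(C_j-\theta)_k}.\tag{3.12}$$
This identity is rational in the parameters. It becomes (3.11) at $C=C_4=p$, $C_3=\theta+1$, $A=a+it$ and $B=a-it$.

*Step 1: the edge $x_2=\alpha$.* Only $\mu=(m,0)$ contributes, with $I_\mu=\varphi_m(x_1;\alpha+\theta)$. For the other factor, consider $I_{(m,0)}((\xi+\theta,\xi);\hat\alpha)$. It has degree $2m$ in $\xi$ and leading coefficient $(2\theta)_m/(\theta)_m$. It is invariant under $\xi\to-\xi-\theta$ and vanishes at $\xi=\hat\alpha+j$ for $0\le j<m$. Its value at $\xi=\hat\alpha+M$ is therefore $(-1)^m(A)_m(B)_m(2\theta)_m/(\theta)_m$. This gives $\mathcal P(x_1,\alpha)=F_0$.

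*Step 2: quasi-orthogonality.* Put $\mathcal P_n(x_1)=\mathcal P(x_1,\alpha+n)$, which has degree at most $M$ in $X_1$. Let $\int_n$ denote integration over imaginary $x_1$ with the Wilson weight $w_n$ of parameters $(\alpha+\theta+n,\beta,\alpha_3,\alpha_4)$. Let $V_n$ be the function $V$ for the same parameters. We claim that
$$\textstyle\int_nq\,\mathcal P_n=0\quad\text{for every polynomial $q(X_1)$ with }\deg q<M-n.\tag{3.13}$$
Step 1 is the case $n=0$. At $x_2=\alpha+n$, Lemma 3.4 multiplied by $X_1-X_2$ reads
$$\sum_\pm V(\pm x_2)\big[(\theta\pm x_2)^2-X_1\big](\mathcal P_{n\pm1}-\mathcal P_n)=K\mathcal P_n-\hat\epsilon\,(X_1-X_2)\mathcal P_n,\tag{3.14}$$
where
$$K=\sum_\pm V_n(\pm x_1)\,\rho(\pm x_1)\,(T_1^{\pm1}-1),\qquad\rho(x)=(x+\alpha)(x+\theta-\alpha-n).$$
The term $\mathcal P_{-1}$ is absent because $V(-\alpha)=0$.

The product $w_nV_n$ is invariant under $x\to-1-x$ and holomorphic for $-1\le\operatorname{Re}x\le0$. A contour shift then gives $\int_nq\,K\mathcal P_n=\int_nq^\dagger\mathcal P_n$, where $q^\dagger$ is twice the even part of
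$$V_n(x)\big[\rho(-1-x)\,q((x+1)^2)-\rho(x)\,q(x^2)\big].$$
The bracket vanishes at $x=-\frac12$ and its top power cancels. The pole at $x=0$ drops out of the even part. So $q^\dagger$ is a polynomial in $X_1$ of degree at most $\deg q+1$.

Now integrate (3.14) against $q$ with $\deg q<M-n-1$, using $w_{n+1}=[(\alpha+\theta+n)^2-X_1]\,w_n$. By induction every term vanishes except $V(\alpha+n)\int_{n+1}q\,\mathcal P_{n+1}$. This proves (3.13).

*Step 3: diagonal form.* The polynomials of degree at most $M$ that satisfy (3.13) form a space of dimension $n+1$. By Wilson orthogonality it contains $F_0,\dots,F_n$. These are independent, since $F_k(\beta+j)$ vanishes for $j<k$ but not for $j=k$. Hence $\mathcal P_n$ lies in their span.

Expand $\mathcal P=\sum c_{kl}F_kG_l$. The matrix $G_l(\alpha+n)$ is triangular with nonzero diagonal, so $c_{kl}=0$ for $k>l$. The operator $H$ is symmetric in the $\alpha_j$ and has simple spectrum. We may therefore exchange $(\alpha,x_2)$ with $(\beta,x_1)$, which gives $c_{kl}=0$ for $k<l$.

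*Step 4: the coefficients.* Step 1 gives $c_0=1$. Letting $x_2\to\infty$ in Lemma 3.4 shows that the coefficient of $X_2^M$ in $\mathcal P$ is proportional to $W_M(ix_1;\alpha,\beta,\alpha_3,\alpha_4)$. This condition fixes the remaining $c_k$, so it is enough to check that (3.12) satisfies it.

The leading coefficient of $G_k$, relative to that of $G_0$, is
$$(-1)^k\,\frac{(C)_{2k}(C_3-\theta)_k(C_4-\theta)_k}{(B)_k(C-A)_k}.$$
By the symmetry of $W_{M-k}$, up to a factor independent of $k$,
$$\frac{F_k}{(C_3)_k(C_4)_k}\propto\sum_{l\ge k}\frac{(A+k)_{l-k}(B+k)_{l-k}\,(\beta\pm x_1)_l}{(l-k)!\,(C+2k)_{l-k}(\beta+\alpha_3)_l(\beta+\alpha_4)_l}.$$
Comparing the coefficients of $(\beta\pm x_1)_l$, the condition becomes
$$\sum_{k=0}^l\frac{C-1+2k}{C-1}\,\frac{(C-1)_k(\theta)_k(C-B)_k(-l)_k}{k!\,(C-\theta)_k(B)_k(C+l)_k}=\frac{(C)_l(B-\theta)_l}{(C-\theta)_l(B)_l}.$$
This is the terminating case of (2.2). □

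The factor $(a\pm it)_k(b\pm it)_k$ turns $w(t;a,a,b,b)$ into the weight of $R_{n+J-k}$. Hence $\langle\mathcal K_{n,J}\rangle=0$ for $J\ge1$. A constant $F$ describes the contact diagram, whose known spin-zero value [1, (5.86), (5.87)] then gives
$$\langle\mathcal K_{n,J}\rangle=8r_n\,\delta_{J,0}.\tag{3.15}$$
As a check, evaluating (3.11) with (2.1) reproduces $8r_0$ and $8r_1$ for arbitrary $d$ and $p$.

### Exchange of a Single Scalar

The Witten diagram exchanging a scalar of dimension $\Delta'=\frac d2+2s$, with $s>0$, corresponds to a positive multiple of $F=-1/(t^2+s^2)$. This $F$ induces $\gamma_{n,J}=-\mathcal E_{n,J}(s)$, where
$$\mathcal E_{n,J}(s)=\Big\langle\frac{\mathcal K_{n,J}}{t^2+s^2}\Big\rangle .$$

**Theorem 3.6** (Scalar Exchange). Put $u=a+s$ and $v=b+s$. For all $n,J\ge0$,
$$\begin{aligned}\mathcal E_{n,J}(s)=\pi^{-d/2}\sum_{k=0}^n\ &\binom nk\frac{(\theta)_k\,(n+2p-d+1)_k}{k!\,(p+k-1)_k\,\Gamma(p-\theta+k)^2}\,R_{n-k}(is;a+k,a-\theta,b+k,b-\theta)\\
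&\times\sum_{m\ge0}\frac{\Gamma(u+m)\Gamma(u+k+m)\Gamma(v+m)\Gamma(v+k+m)}{m!\,\Gamma(2s+1+m)}\,T_{k,m}(\bar h).\end{aligned}\tag{3.16}$$
The spin enters only through the last factor. With $g=k+u+v-1$, it is
$$T_{k,m}(\bar h)=\frac{(\bar h+g+2m)\,(\bar h+p+k-1)_m\,\Gamma(\bar h)\Gamma(\bar h+k)\Gamma(\bar h+v-u)\Gamma(\bar h+g+m)}{\Gamma(\bar h+u+m)\Gamma(\bar h+u+k+m)\Gamma(\bar h+v+m)\Gamma(\bar h+v+k+m)} .$$

**Proof.** Insert (3.11). The quotient $\big(R_{n-k}(t)-R_{n-k}(is)\big)/(t^2+s^2)$ is a polynomial in $t^2$ of degree less than $n+J-k$. By orthogonality we may replace $R_{n-k}(t)$ by $R_{n-k}(is)$.

What remains is a Wilson function of the second kind, known to be a very-well-poised ${}_7F_6$ (see [5]). We need it in the form
$$\int_0^\infty\frac{dt}{2\pi}\frac{w\,W_M}{t^2+s^2}=\prod_{i<j}\Gamma(M+a_i+a_j)\sum_{m\ge0}\Lambda_m\prod_{j=1}^4\frac{\Gamma(s+a_j+m)}{\Gamma(M+\Sigma-a_j+s+m)},\tag{3.17}$$
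$$\Lambda_m=\frac{(g_0+2m)\,\Gamma(g_0+m)\,(M+\Sigma-1)_m}{m!\,\Gamma(2s+1+m)},\qquad g_0=M+\Sigma+2s-1 .$$

First take $s>M/2$. The divided difference $f\mapsto[f(t+\frac i2)-f(t-\frac i2)]/2it$ maps $1/(s\pm it)_k$ to $-k/(s-\frac12\pm it)_{k+1}$. The Rodrigues formula [18] and $M$ summations by parts therefore turn the integrand into $w(t;a_j+\frac M2)$ times
$$\frac{M!}{(s-\frac M2\pm it)_{M+1}}=\Gamma(2M+\Sigma)\sum_{m\ge0}\Lambda_m\frac{\Gamma(s-\frac M2+m\pm it)}{\Gamma(\Sigma+s+\frac{3M}2+m\pm it)} .$$
This equality is (2.2) with $g_{1,2}=s-\frac M2\pm it$ and $g_3=M+\Sigma-1$.

All terms are positive, so we may integrate them one by one with Rahman's integral [19]. For $b_j>0$ and $S=\sum_jb_j$, it states that
$$\int_0^\infty\frac{dt}{2\pi}\,\frac{\prod_{j=1}^5\Gamma(b_j\pm it)}{\Gamma(\pm2it)\,\Gamma(S\pm it)}=\frac{\prod_{i<j}\Gamma(b_i+b_j)}{\prod_j\Gamma(S-b_j)} .$$
This yields (3.17). Its summand is $O(m^{-2M-3})$ locally uniformly in $s$, so the identity extends analytically to all $s>0$. Taking parameters $(a+k,a,b+k,b)$ and $M=n+J-k$ gives (3.16). □

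**Remark 3.7** (Single Conformal Block). By [1, (5.71)], the exchanged operator has squared OPE coefficient
$$\mathcal C(s)=\frac{\Gamma(p-u)^2\,\Gamma(v)^2\,\Gamma(u)^4}{2\pi^{d/2}\,\Gamma(p)^2\Gamma(p-\theta)^2\,\Gamma(2s+1)\,\Gamma(2u)} .$$
So $-\mathcal E_{n,J}/\mathcal C$ extends the $J'=0$ case of [1, (5.43), (5.44)] to every $d\ge2$. At large spin $T_{k,m}\sim\bar h^{-\Delta'-2m}$. For $n=0$ the leading term reproduces the coefficient [1, (5.90)]. For $n=1$ it has the extra factor $1+2u(u-1)/(p-\theta)$, in agreement with [1, (5.49)].

Formula (3.16) converges for all real $J>-1$, and we use it to define $\mathcal E_{n,J}$ there.

**Theorem 3.8** (Complete Monotonicity). Suppose $\Delta_\phi\ge\max(\frac d2,d-2)$ and $\Delta'>\max(\frac d2,d-2)$. Then for all $n,r\in\mathbb N_0$ and real $J>-1$,
$$(-\partial_J)^r\,\mathcal E_{n,J}(s)>0 .$$

**Proof.** *The coefficients are nonnegative.* Only $R_{n-k}(is)$ needs attention. For $d<4$ its parameters are positive, so all its zeros lie at $t^2>0$. It equals $1$ at $t^2=-(a+k)^2$, and is therefore positive at $t^2=-s^2$.

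For $d\ge4$, first assume $p>d-2$, so that all pairwise sums of the parameters are positive. Moving $a_1=a-\theta$ to the first slot then changes $R_M$ by a positive factor. The three-term recurrence [18] reads
$$(s^2-a_1^2)R_M=\mathsf A_M(R_{M+1}-R_M)-\mathsf C_M(R_M-R_{M-1}),$$
with $\mathsf A_M>0$, $\mathsf C_M\ge0$ and $\mathsf C_0=0$. The assumption $\Delta'>d-2$ means $s>|a_1|$, so $1=R_0\le R_1\le\dots$ by induction. The case $p=d-2$ follows by continuity. In every case at least one coefficient is strictly positive: $k=n$ for $d>2$, and $k=0$ for $d=2$.

*Each $T_{k,m}$ is completely monotonic.* Write it as a ratio of six Gamma functions over six. Gauss's integral for the digamma function gives
$$-\partial_{\bar h}\log T_{k,m}=\int_0^1\frac{q^{\bar h-1}D(q)}{1-q}\,dq ,$$
where
$$D=1+q^k+q^{v-u}+q^{g+m}-q^{p+k-1}(1-q^m)-q^{g+2m}(1-q)-q^m(1+q^k)(q^u+q^v).$$
This can be regrouped as
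$$D=(1-q^m)\big[1-q^{p+k-1}+q^k+q^{v-u}+q^{g+m}(1-q)\big]+q^m(1-q^u)\big[1+q^{v-u}+q^k(1-q^v)\big],$$
which is positive on $(0,1)$ because $p\ge1$.

Thus $-T'=T\,Y$, where $(-\partial)^rY>0$ for all $r$. The Leibniz rule and induction give $(-\partial)^rT>0$. A convergent sum of such functions with nonnegative coefficients has the same property. □

## 4 Spectrum of the O($N$) Model in AdS

We now write the exact propagator as a positive superposition of scalar exchanges.

For $d\ge3$, the function $1/F$ decreases to $-\infty$ along $t>0$. It therefore has a real zero, the Landau pole, unless $1/F(0)<0$. In the $d=4$ scheme of [1], this condition is $\lambda>8\pi^2$.

**Theorem 4.1** (Non-Singlet Spectrum). Let either $2\le d<3$ and $0<\lambda<\infty$, or $3\le d\le4$ and $1/F(0)<0$. Let $\frac d2+2s_i$ be the scalar singlet dimensions, given by the poles $t^2=-s_i^2$ of $F$. Let $-\rho_i$ be the residues of $F$ in the variable $t^2$. Then $\rho_i>0$, and for all $n,J\ge0$,
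$$\gamma_{n,J}=8r_nF_\infty\,\delta_{J,0}-\sum_i\rho_i\,\mathcal E_{n,J}(s_i),\qquad F_\infty=\begin{cases}\lambda,&d<3,\\0,&d\ge3.\end{cases}\tag{4.1}$$
The sum converges for real $J\ge0$ and is completely monotonic in $J$. In particular, every trajectory is negative, strictly increasing and strictly concave for $J\ge1$. For $d<3$, the statements for $J\ge1$ also hold at $\lambda=\infty$.

**Proof.** Put $\xi=t^2$. Since $r_m>0$, (2.4) gives $\operatorname{Im}(1/F)<0$ for $\operatorname{Im}\xi>0$. So $F$ is a meromorphic Herglotz function. It has no poles at $\xi\ge0$, and it is $o(\xi)$ as $\xi\to+\infty$. Its Herglotz representation is therefore
$$F=F(0)+\sum_i\rho_i\Big(\frac1{s_i^2}-\frac1{\xi+s_i^2}\Big),\qquad\rho_i>0 .$$
The terms of the sum are nonnegative on the contour, so it may be inserted into (3.10) term by term. By (3.15), this proves (4.1) for $J\ge1$, including at $\lambda=\infty$.

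In the other cases $F$ tends to the finite limit $F_\infty$. Monotone convergence gives $\sum_i\rho_i/s_i^2=F_\infty-F(0)$, and (4.1) follows at $J=0$ too. Theorem 3.8 then gives convergence and complete monotonicity at all larger real spins. □

**Spin Zero.** For $d<3$, (4.1) says that the spin-zero value is the continued trajectory plus exactly one contact diagram. This is the rule proposed in [1, (5.88)]. For $3\le d\le4$ without a Landau pole, there is no contact term.

For $d<3$, (3.10) also shows that $\gamma_{n,0}$ stays finite as $\lambda\to\infty$. The pole sum must therefore grow like $8r_n\lambda$ and cancel the growth of the contact term. A sum truncated to finitely many poles, as in the plots of [1], saturates and misses this cancellation.

In $d=2$ only $k=0$ survives in (3.11), and
$$\gamma_{n,J}=\langle F\,R_nR_{n+J}\rangle,\qquad R_\ell=R_\ell(t;\tfrac12,\tfrac12,b,b).\tag{4.2}$$
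So in AdS$_3$ every $\gamma_{n,0}$ is positive and strictly increasing in $\lambda$. The interaction is repulsive at spin zero and attractive at all higher spins.

**Remark 4.2** (Other Superpositions). The argument uses only the positivity of the weights. When a Landau pole is present, the integral (2.3) needs a prescription, but the sum over the remaining poles is still completely monotonic. The argument also applies to $F\propto-\widetilde B$. This extends the one-loop monotonicity of [7] from AdS$_3$ to AdS$_4$ and AdS$_5$, for $J\ge1$.

## 5 Analysis of the Non-Singlet Sector

The integral (3.10) can be evaluated explicitly at the critical point and, in AdS$_3$, at large twist.

### Criticality in the Bulk

For $2\le d<3$, the point $p=d-1$, $\lambda=\infty$ describes the ordinary transition of the $(d+1)$-dimensional O($N$) model [3, 21].

**Theorem 5.1** (Ordinary Transition). The leading trajectory is
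$$\gamma_{0,J}=\frac{4\,\Gamma(2d-2)\,\Gamma(\frac{d+1}2)^2}{\Gamma(d-1)^2\,\Gamma(\frac{3-d}2)\,\Gamma(\frac{3d-1}2)}\;\frac{(\frac{d-3}2)_J}{(\frac{3d-1}2)_J}.\tag{5.1}$$
For $d=2$ and all $n,J\ge0$,
$$\gamma_{n,J}=\frac49\sum_{j=0}^n(4j+3)\left[\frac{(\frac32)_j}{j!}\right]^4\chi_{n,j}\,\chi_{n+J,j},\qquad
\chi_{\ell,j}=\frac{(-\frac12)_{\ell-j}\,(\ell+j)!}{(\ell-j)!\,(\frac52)_{\ell+j}} .\tag{5.2}$$

**Proof.** Put $a_*=a+\frac12$. At $p=d-1$ we have
$$\frac{r_m}{r_0}=\frac{(2b)_m\,(1+b-a_*)_m}{m!\,(b+a_*)_m}.$$
Dougall's sum then gives the known critical bubble [21],
$$\widetilde B=r_0\,\frac{\Gamma(a_*+b)\Gamma(a_*-b)}{\Gamma(2b)}\,\frac{\Gamma(b\pm it)}{\Gamma(a_*\pm it)} .$$
So $F\,w(t;a,a,b,b)$ is a constant times another Wilson weight, $w(t;a,a,b,a_*)$.

Formula (2.1) and $\langle1\rangle=8r_0$ give $\gamma_{0,0}$. Integrating $\mathcal K_{0,J}=R_J(t;a,a,b,b)$ term by term and using Saalschütz's sum,
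$$\frac{\gamma_{0,J}}{\gamma_{0,0}}={}_3F_2\!\left[\begin{matrix}-J,\ J+2p-1,\ a+a_*\\p,\ p+a+a_*\end{matrix};1\right]=\frac{(p-a-a_*)_J}{(p+a+a_*)_J}.$$
This proves (5.1).

For $d=2$, (4.2) becomes
$$\gamma_{n,J}=\frac8\pi\int_0^\infty\frac{dt}{2\pi}\,w(t;\tfrac12,\tfrac12,\tfrac12,1)\,R_nR_{n+J}.$$
The Askey–Wilson connection formula for a change of one parameter [20, §6] specializes at $q=1$ to
$$R_\ell(t;\tfrac12,\tfrac12,\tfrac12,\tfrac12)=\sum_{j=0}^\ell\frac{(2j+\frac32)\,\Gamma(j+\frac32)}{\Gamma(\frac52)\,j!^4}\,\chi_{\ell,j}\,W_j(t;\tfrac12,\tfrac12,\tfrac12,1).$$
These $W_j$ are orthogonal, with squared norms $j!^4\,\Gamma(j+\frac32)^2/(2j+\frac32)$ [18]. This gives (5.2). □

**Example 5.2** (Three Bulk Dimensions). For $d=2$,
$$\gamma_{0,J}=-\frac4{(2J-1)(2J+1)(2J+3)},\qquad\gamma_{1,0}=\frac{92}{105},\qquad\gamma_{1,1}=-\frac4{15}.$$
With the known $\Delta_\phi=1+\frac2{3N}$ [22], the lowest symmetric traceless scalar and the lowest antisymmetric vector have dimensions
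$$\Delta_{0,0}=2+\frac8{3N}+\dots,\qquad\Delta_{0,1}=3+\frac{16}{15N}+\dots$$

Formula (5.1) passes two checks. It decays as $J^{-(d+1)}$, as the exchange of the displacement operator requires. At $d=3-\varepsilon$ it gives $\gamma_{0,0}/N\simeq2\varepsilon/N$, which is the large $N$ limit of the one-loop value $2\varepsilon/(N+8)$.

### Dependence on the Trajectory Label

**Theorem 5.3** (Large Twist in AdS$_3$). Let $d=2$ and fix $\Delta_\phi$ and $J$. If $n\to\infty$ with $n/\lambda\to\eta\in[0,\infty]$, then
$$\gamma_{n,J}\longrightarrow\frac1{2\pi^2}\int_0^\pi\frac{\cos(J\varphi)\,d\varphi}{\eta+\big(8\sin\frac\varphi2\big)^{-1}} .\tag{5.3}$$
In particular $\gamma_{n,J}\to0$ at any fixed finite coupling, whereas at $\lambda=\infty$
$$\gamma_{n,J}\longrightarrow-\frac8{\pi^2(4J^2-1)}\qquad\text{for every }\Delta_\phi .$$

**Proof.** In (4.2) we have $\langle R_n^2\rangle=8r_n=1/(\pi(2p+2n-1))$. Let $\widehat R_n$ be the corresponding orthonormal polynomials. Both recurrence coefficients $\mathsf A_n$ and $\mathsf C_n$ are asymptotic to $n^2/4$. Near row $n$, the Jacobi matrix of $t^2/n^2$ therefore tends to the Toeplitz matrix with symbol $\sin^2\frac\varphi2$, and
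$$\big\langle(t/n)^{2k}\,\widehat R_n\widehat R_{n+J}\big\rangle\longrightarrow\frac1\pi\int_0^\pi\sin^{2k}\tfrac\varphi2\,\cos(J\varphi)\,d\varphi .$$

Apply this to the positive measures with densities $(\widehat R_n\pm\widehat R_{n+J})^2$, in the variable $\xi=t/n$. Their limits have compact support and no atoms. Convergence of moments thus implies weak convergence, with uniformly integrable moments.

In $d=2$,
$$\widetilde B=\frac1{8\pi}\sum_{m\ge0}\frac1{t^2+(b+m)^2}\sim\frac1{16t}.$$
So $F(n\xi)/n$ is bounded by a constant times $1+\xi$, and it tends to $1/(\eta+1/(8\xi))$ locally uniformly on $\xi>0$. Polarization gives (5.3). □

The right-hand side of (5.3) is, up to normalization, the spin-$J$ partial wave of the flat-space large $N$ amplitude at momentum transfer $2n\sin\frac\varphi2$. This establishes for the present model, to all orders in $\lambda$, the relation between large-twist anomalous dimensions and phase shifts described in [23].

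## 6 Summary and Outlook

**Model-Independent Results.** A crossed partial wave of any spin acts on the double-twist spectrum through the two-variable Wilson polynomial (3.7). For scalars this reduces to (3.11) and leads to the exchange formula (3.16), which holds for all $n,J\ge0$ and $d\ge2$. Under the hypotheses of Theorem 3.8, each scalar exchange is completely monotonic in spin.

**Model-Specific Results.** Equation (4.1) gives the non-singlet spectrum at order $1/N$ for $2\le d\le4$, including spin zero, and fixes the sign and shape of every trajectory. The ordinary transition is solved by (5.1) and (5.2). The large twist limit in AdS$_3$ is (5.3).

**Future Directions.** For $J'>0$ we have treated partial waves only. A positive formula like (3.16) for a single spinning block would extend complete monotonicity to gauge and graviton exchange. We have not computed the $1/N$ corrections to the OPE coefficients, which require the non-logarithmic part $\widetilde L$ of the partial wave.
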